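# A short proof of the spreading–vanishing theory for two-species nonlocal diffusion with free boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Wang and Zhao proved global well-posedness, a spreading–vanishing dichotomy, criteria for each alternative, and convergence to equilibrium for a two-species nonlocal diffusion system with free boundaries. We give short, self-contained proofs of all four theorems. Well-posedness is reduced to one globally Lipschitz ODE in $L^1$. The dichotomy follows from a lower bound for the distance a front travels in unit time. The proofs do not need the kernels to be positive everywhere, as those authors conjectured.

## 1. Introduction

### The problem

Write $I(t)=(g(t),h(t))$ and $u=(u_1,u_2)$, and let $*$ denote convolution in $x$. The system of [DWZ] is

$$
\begin{cases}
\partial_tu_i=d_i(J_i*u_i-u_i)+f_i(t,x,u), & t>0,\ x\in I(t),\\
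u_i=0, & t\ge0,\ x\notin I(t),\\
\displaystyle h'=\sum_{i=1}^2\mu_i\int_h^\infty J_i*u_i\,dx,\qquad g'=-\sum_{i=1}^2\mu_i\int_{-\infty}^g J_i*u_i\,dx, & t\ge 0,\\
u_i(0,\cdot)=u_{i0},\qquad h(0)=-g(0)=h_0.
\end{cases}\tag{1}
$$

Here $d_i,\mu_i,h_0>0$. Each $u_{i0}$ is continuous, positive on $(-h_0,h_0)$ and zero elsewhere. Throughout we assume:

**(J)** Each $J_i$ is continuous, bounded, even and nonnegative, with $J_i(0)>0$ and $\int J_i=1$.

**(F)** Each $f_i$ is continuous on $[0,\infty)\times\mathbb R\times[0,\infty)^2$, vanishes when $u_i=0$, and is Lipschitz in $u$ on bounded sets, uniformly in $(t,x)$. There is $k>0$ such that $f_1<0$ for $u_1>k$. For each $A>0$ there is $\Theta(A)>0$ such that $f_2<0$ for $u_1\le A$, $u_2\ge\Theta(A)$.

As in [DWZ], a *solution* consists of $C^1$ functions $g,h$ and continuous functions $u_i\ge0$, differentiable in $t$ for $x\in I(t)$, that satisfy (1).

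**Theorem A.** Problem (1) has a unique solution, defined for all $t\ge0$. It satisfies $g'<0<h'$ and, for $x\in I(t)$,
$$0<u_1\le A_1:=\max\{\|u_{10}\|_\infty,k\},\qquad 0<u_2\le A_2:=\max\{\|u_{20}\|_\infty,\Theta(A_1)\}.$$

Let $g_\infty,h_\infty$ be the limits of $g,h$ as $t\to\infty$. The other two theorems concern the Lotka–Volterra terms
$$f_i=u_i(a_i-b_iu_i-\sigma_iu_{3-i}),\qquad \sigma_1=c_1,\quad \sigma_2=\pm c_2,\tag{2}$$
with $a_i,b_i,c_i>0$. The plus sign gives competition and the minus sign gives predation. Both satisfy (F).

**Theorem B.** Assume (2). There is $\ell_*\in[0,\infty)$, depending only on the $a_i,d_i,J_i$, with the following properties.

1. Exactly one of two alternatives occurs:
   - *spreading:* $g_\infty=-\infty$ and $h_\infty=+\infty$;
   - *vanishing:* $h_\infty-g_\infty\le\ell_*$, and $\|u_i(t)\|_\infty\to0$ for $i=1,2$.
2. Spreading occurs if $2h_0\ge\ell_*$. Moreover, $\ell_*=0$ if and only if $a_1\ge d_1$ or $a_2\ge d_2$.
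3. If $2h_0<\ell_*$, there are $0<\Lambda_*\le\Lambda^*$, independent of $\mu_1,\mu_2$, such that vanishing occurs for $\mu_1+\mu_2\le\Lambda_*$ and spreading occurs for $\mu_1+\mu_2>\Lambda^*$.

Properties 2 and 3 determine $\ell_*$ uniquely.

**Theorem C.** Assume (2) and $c_1c_2<b_1b_2$. If $h-g\to\infty$, then $u(t,\cdot)\to u^*$ locally uniformly, where $u^*$ is the unique solution of
$$b_iu_i^*=(a_i-\sigma_iu^*_{3-i})_+,\qquad i=1,2.\tag{3}$$

The hypothesis $c_1c_2<b_1b_2$ holds for *weak competition* ($\sigma_2=c_2$ and $b_1/c_2>a_1/a_2>c_1/b_2$). It also holds for *weak predation* ($\sigma_2=-c_2$ and $a_1b_1b_2>a_2b_1c_1+a_1c_1c_2$). In these two cases the pair
$$\left(\frac{a_1b_2-a_2c_1}{b_1b_2-c_1\sigma_2},\ \frac{a_2b_1-a_1\sigma_2}{b_1b_2-c_1\sigma_2}\right)$$
is positive and solves (3), so it is the limit.

### Previous results

Theorem A is [DWZ, Theorems 1.1 and 2.1]. Theorem B is [DWZ, Theorems 1.2 and 1.3], proved there under the extra assumption that $J_1,J_2>0$ on all of $\mathbb R$, and with spreading meaning only $h-g\to\infty$. Theorem C for weak competition and weak predation is [DWZ, Theorem 1.4].

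Those proofs build on the single-species theory of Cao, Du, Li and Li [CDLL]. Existence is obtained by two nested contraction arguments, one for prescribed fronts and one for the fronts themselves, each followed by a continuation argument. Du's 2025 lecture notes [D] use the same method.

Cortázar, Quirós and Wolanski [CQW] treated one equation with no reaction term and a compactly supported kernel. They used a single local contraction in $L^1$, expressed through the times at which points enter the habitat. The use of $L^1$ in Section 2, and the deduction of continuity from positivity and strict motion of the fronts, are ideas found in their paper.

In [DWZ, Remark 1.5] it is conjectured that positivity of the kernels is unnecessary. Du, Ni and Shi [DNS] recall this conjecture. For a related model, in which one competitor occupies the whole line, they show that the invader's mass tends to zero if its range stays bounded. I know of no earlier proof of the conjecture for (1), and of no proof of the four theorems simpler than the original one.

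### What is new

The main contribution is the simpler proof.

| Step | In [DWZ] | Here |
|---|---|---|
| Well-posedness | Nested contractions, lower bounds on front speeds, continuation | One globally Lipschitz ODE |
| Vanishing | One-sided derivatives of $\max_x u_i$, convergence theory on fixed intervals | Lemma 1 and the derivative of $\int\phi^2\log u_i$ |
| Large $\mu_1+\mu_2$ | Auxiliary moving-boundary problem and comparison | Lemma 1 at $t=0$ |
| Small $\mu_1+\mu_2$ | Two comparison principles and two upper solutions | One energy estimate |
| Limit | Steady states on intervals and on $\mathbb R$, two iterations | Lemma 3 and two linear inequalities |

We use no result from the literature on nonlocal equations, and no comparison principle for free boundary problems. Beyond elementary integration theory, the tools are Picard's theorem, Gronwall's inequality, variation of constants, and the Rayleigh principle for compact symmetric operators.

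The proofs also give three improvements. The kernels need only satisfy (J). For all parameters in (2), one front is unbounded if and only if the other is. The limit is identified whenever $c_1c_2<b_1b_2$.

## 2. Proof of Theorem A

Let $Q=[0,A_1]\times[0,A_2]$. For $v\in\mathbb R^2$ put $\hat v_i=\min\{(v_i)_+,A_i\}$. Let $L$ be a Lipschitz constant for the $f_i$ on $Q$, and put $C=L+d_1+d_2$. By (F), for $v\in Q$,
$$|f_i(t,x,v)|\le Lv_i,\qquad\text{and}\qquad f_i(t,x,v)\le0\ \text{ if }v_i=A_i.\tag{4}$$

**Step 1: an ODE.** In the Banach space $X=L^1(\mathbb R)^2\times\mathbb R^2$ consider
$$
\begin{gathered}
u_i'=d_i\mathbf 1_{(g,h)}\,J_i*\hat u_i-d_i\hat u_i+f_i(t,\cdot,\hat u),\\
h'=\sum_i\mu_i\int_h^\infty J_i*\hat u_i,\qquad g'=-\sum_i\mu_i\int_{-\infty}^gJ_i*\hat u_i,
\end{gathered}\tag{5}
$$
with the initial data of (1). Truncation and convolution with $J_i$ are $1$-Lipschitz on $L^1$. Also
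$$0\le J_i*\hat u_i\le A_i,\qquad \|\mathbf 1_{(g,h)}-\mathbf 1_{(\tilde g,\tilde h)}\|_1\le|g-\tilde g|+|h-\tilde h|.$$
Hence the right side of (5) is globally Lipschitz on $X$, uniformly in $t$. It is continuous in $t$ by (4) and dominated convergence. Picard's theorem gives a unique solution in $C^1([0,\infty);X)$, and clearly $g'\le0\le h'$.

**Step 2: removing the truncation.** Convolution with $J_i$ maps $L^1$ continuously into the bounded continuous functions, so $J_i*\hat u_i$ is continuous in $(t,x)$. Put
$$q_i(t,x)=d_i\mathbf 1_{I(t)}(x)\,(J_i*\hat u_i)(t,x)\in[0,d_iA_i].$$
By Fubini's theorem, $u$ has a representative that satisfies, for almost every $x$,
$$u_i(t,x)=u_{i0}(x)+\int_0^t\big[q_i(s,x)-d_i\hat u_i(s,x)+f_i(s,x,\hat u(s,x))\big]ds\qquad(t\ge0).\tag{6}$$
With $q$ given and $x$ fixed, this is a globally Lipschitz integral equation in $\mathbb R^2$. On the exceptional null set of $x$, redefine $u(\cdot,x)$ to be its solution. This does not change $q$, and (6) now holds everywhere.

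By (4), the integrand is nonnegative when $u_i\le0$ and nonpositive when $u_i\ge A_i$. So $u$ stays in $Q$ and the hats can be dropped. Thus, for every $x$ and almost every $t$,
$$|\partial_tu_i-q_i|\le Cu_i.\tag{7}$$
The integrating factors $e^{\pm Ct}$ then show that
$$u_i(t,x)>0\iff u_{i0}(x)+\int_0^tq_i(s,x)\,ds>0.\tag{8}$$
Since the intervals $I(t)$ increase, it follows that $u_i(t,x)=0$ for $x\notin I(t)$.

**Step 3: positivity and continuity.** Fix $\delta>0$ with $J_1,J_2>0$ on $[-\delta,\delta]$. We show by induction on $n$ that $u_i(t,x)>0$ whenever $x\in I(t)$ and $|x|<h_0+n\delta$. For $n=0$ or $t=0$ this follows from (8).

Let $t>0$, $x\in I(t)$ and $|x|<h_0+(n+1)\delta$. For $s$ near $t$, the open interval $I(s)$ contains $0$ and $x$. So $I(s)\cap(-h_0-n\delta,h_0+n\delta)$ meets $(x-\delta,x+\delta)$. The induction hypothesis gives $q_i(s,x)>0$, and (8) completes the step.

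Positivity of $u_i$ and $J_i(0)>0$ give $g'<0<h'$. Hence a given $x$ lies on $\partial I(s)$ for at most one $s$. By dominated convergence, $q_i(\cdot,y)\to q_i(\cdot,x)$ in $L^1(0,T)$ as $y\to x$, for every $T$. Since $u_{i0}$ and $f_i$ are continuous, Gronwall's inequality in (6) gives $u(\cdot,y)\to u(\cdot,x)$ uniformly on $[0,T]$.

So $u$ is continuous. The integrand in (6) is then continuous where $x\in I(s)$, and $(u,g,h)$ solves (1).

**Step 4: uniqueness.** Given two solutions of (1) on $[0,T]$, enlarge $Q$ to contain the values of both. Step 1 is valid for any such box. Each solution has monotone fronts, so $u(\cdot,x)$ is zero until $x$ enters $I(t)$ and obeys the differential equation afterwards. Each therefore satisfies (6). Being continuous with compact support, each solves (5) in $X$. So the two coincide. ∎

## 3. Two lemmas

The first lemma says that mass anywhere in the habitat moves the front within unit time, even if it cannot reach the front in one jump. It replaces [DWZ, Lemma 3.2], where positivity of the kernels is used.

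**Lemma 1.** There are positive nonincreasing functions $p_1,p_2$ on $[0,\infty)$, independent of $\mu_1,\mu_2$, such that for $t\ge0$ and $i=1,2$,
$$h(t+1)-h(t)\ \ge\ \mu_i\int_{I(t)}p_i\big(h(t+1)-x\big)\,u_i(t,x)\,dx.$$

*Proof.* Drop the index $i$, and keep only the jumps to the right by setting $K=dJ\mathbf 1_{(0,\infty)}$. Since $K*u=0$ on $(-\infty,g]$, (7) gives
$$\partial_tu\ge K*u-Cu-w,\qquad\text{where}\quad w=\mathbf 1_{[h,\infty)}K*u,\quad \|w(t)\|_1\le\frac d\mu h'(t).$$
The bounded operator $v\mapsto K*v-Cv$ on $L^1$ generates the semigroup
$$S(s)v=e^{-Cs}\Big(v+\sum_{n\ge1}\frac{s^n}{n!}K^{*n}*v\Big).$$
It preserves positivity, and has norm at most $1$ because $\|K\|_1\le C$. By variation of constants,
$$u(t+1)\ge S(1)u(t)-\int_t^{t+1}S(t+1-s)w(s)\,ds.$$
Integrating over $x>h(t+1)$, where the left side vanishes, gives
$$\int_{h(t+1)}^\infty S(1)u(t)\,dx\le\frac d\mu\big(h(t+1)-h(t)\big).$$
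Now $S(1)u\ge G*u$, where $G=e^{-C}\sum_{n\ge1}K^{*n}/n!$. Since $K^{*n}>0$ on $(0,n\delta)$, we have $G>0$ on $(0,\infty)$. Take $p(r)=d^{-1}\int_r^\infty G$. ∎

For a kernel $J$ satisfying (J), define
$$\kappa(\ell)=\sup\Big\{\int\phi\,(J*\phi):\ \|\phi\|_2=1,\ \phi=0\text{ outside }[0,\ell]\Big\}.$$
Any interval of length $\ell$ gives the same value. Also put
$$\tau_R(x)=(1-|x|/R)_+,\qquad m_R=\int J\tau_R .$$
Note that $m_R>0$ and that $m_R\to1$ as $R\to\infty$.

The next facts are essentially known. Piecewise linear lower solutions are used, for example, by Du and Ni [DN], and (b) is contained in [CDLL, Proposition 3.4]. We include proofs.

**Lemma 2.** (a) $J*\tau_R\ge m_R\tau_R$.

(b) The supremum $\kappa(\ell)$ is attained by a function that is continuous and positive on $[0,\ell]$. The function $\kappa$ is continuous and strictly increasing, with $\kappa(0+)=0$ and $\kappa(\infty)=1$.

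*Proof.* (a) Since $|x+z|+|x-z|=2\max\{|x|,|z|\}$,
$$\tfrac12\big(\tau_R(x+z)+\tau_R(x-z)\big)\ge\min\{\tau_R(x),\tau_R(z)\}\ge\tau_R(x)\tau_R(z).$$
Multiply by the even function $J(z)$ and integrate.

(b) By (a) and the Young and Cauchy–Schwarz inequalities, $m_{\ell/2}\le\kappa(\ell)\le\min\{1,\ell\|J\|_\infty\}$. This gives both limits. After rescaling, $\kappa(\ell)$ is the top eigenvalue of the compact symmetric operator on $L^2(0,1)$ with kernel $\ell J(\ell(x-y))$. So $\kappa$ is continuous, maximizers exist, and each satisfies $\kappa\phi=J*\phi$ on $[0,\ell]$.

If $\phi$ is a maximizer, so is $|\phi|$. By the eigenvalue equation, a nonnegative maximizer is continuous on $[0,\ell]$, and its zero set there is open as well as closed, because $J(0)>0$. It is therefore positive on $[0,\ell]$. In particular, a maximizer for a shorter interval cannot be one for a longer interval, so $\kappa$ is strictly increasing. ∎

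## 4. Proof of Theorem B

Let $\kappa_i$ be the function $\kappa$ for the kernel $J_i$, and put
$$\lambda_i(\ell)=d_i\kappa_i(\ell)-d_i+a_i,\qquad \lambda=\max\{\lambda_1,\lambda_2\},\qquad \ell_*=\inf\{\ell>0:\lambda(\ell)>0\}.$$
By Lemma 2, $\lambda_i$ increases strictly from $a_i-d_i$ to $a_i$. So $\ell_*$ is finite, and it is zero exactly when $a_i\ge d_i$ for some $i$. Otherwise it is the unique zero of $\lambda$, which is the critical length of [DWZ].

**Step 1: if $h_\infty<\infty$, then $h_\infty-g_\infty\le\ell_*$.** For every real $z<h_\infty$, Lemma 1 gives
$$\int_z^\infty u_i(t,x)\,dx\le\frac{h(t+1)-h(t)}{\mu_i\,p_i(h_\infty-z)},\qquad i=1,2.\tag{9}$$
The right side tends to zero. It is also integrable in $t$, since $\int_0^\infty(h(t+1)-h(t))\,dt\le h_\infty-h_0$.

Let $0<\ell<h_\infty-g_\infty$. Choose a compact interval $B$ of length $\ell$ that lies in $I(t)$ for all large $t$, and let $\phi$ be a positive maximizer for $\kappa_i(\ell)$ on $B$. We use the standard symmetrization behind Picone's inequality. Since $\phi(x)^2r+\phi(y)^2/r\ge2\phi(x)\phi(y)$ for $r>0$, and $J_i$ is even,
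$$\iint_{B\times B}J_i(x-y)\,\phi(x)^2\,\frac{u_i(t,y)}{u_i(t,x)}\,dx\,dy\ge\kappa_i(\ell).$$
Multiply the equation for $u_i$ by $\phi^2/u_i$ and integrate over $B$. For large $t$ this gives
$$\frac d{dt}\int_B\phi^2\log u_i\ \ge\ \lambda_i(\ell)-(b_i+c_i)\|\phi\|_\infty^2\int_B(u_1+u_2).$$
The last term is integrable in time by (9), while $\int_B\phi^2\log u_i\le\log A_i$. Hence $\lambda_i(\ell)\le0$ for both $i$, that is, $\ell\le\ell_*$. Consequently
$$2h_0<h_\infty-g_\infty\le\ell_*.\tag{10}$$

**Step 2: if $h_\infty<\infty$, then $u\to0$ uniformly.** By (10), $\ell_*>0$, so $a_i<d_i$ for both $i$. Taking $z=g_\infty$ in (9) gives $\|u_i(t)\|_1\to0$. For every $x$ and almost every $t$,
$$
\begin{aligned}
\partial_tu_1&\le-(d_1-a_1)u_1+d_1\|J_1\|_\infty\|u_1(t)\|_1,\\
\partial_tu_2&\le-(d_2-a_2)u_2+d_2\|J_2\|_\infty\|u_2(t)\|_1+c_2A_2\|u_1(t)\|_\infty.
\end{aligned}
$$
The first inequality gives $\|u_1(t)\|_\infty\to0$, and then the second gives $\|u_2(t)\|_\infty\to0$.

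By the reflection $x\mapsto-x$, the conclusions of Steps 1 and 2 also hold if $g_\infty>-\infty$. This proves part 1, and part 2 follows from (10). For part 3, assume $2h_0<\ell_*$.

**Step 3: large $\mu_1+\mu_2$.** If vanishing occurs, Lemma 1 at $t=0$ and (10) give $\mu_i\,p_i(\ell_*)\|u_{i0}\|_1\le\ell_*$ for both $i$. So spreading occurs whenever
$$\mu_1+\mu_2>\Lambda^*:=\sum_{i=1}^2\frac{\ell_*}{p_i(\ell_*)\|u_{i0}\|_1}.$$

**Step 4: small $\mu_1+\mu_2$.** Fix $\ell\in(2h_0,\ell_*)$ and put
$$\gamma=-\lambda(\ell)>0,\qquad N=1+\frac{c_2^3}{b_1b_2^2},\qquad E(t)=\int(Nu_1^2+u_2^2)\,dx.$$
Separating the cases $c_2u_1\le b_2u_2$ and $c_2u_1>b_2u_2$ shows that $c_2u_1u_2^2\le Nb_1u_1^3+b_2u_2^3$. So, as long as $h-g\le\ell$, the definition of $\kappa_i$ gives
$$\tfrac12E'\le-\gamma E+\int\big(c_2u_1u_2^2-Nb_1u_1^3-b_2u_2^3\big)\le-\gamma E.$$
During this time, by Cauchy–Schwarz,
$$(h-g)'\le\sum_i\mu_i\|u_i(t)\|_1\le(\mu_1+\mu_2)\sqrt{\ell E(0)}\;e^{-\gamma t}.$$
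Thus $h-g$ cannot reach $\ell$ in finite time if
$$\mu_1+\mu_2\le\Lambda_*:=\frac{\gamma(\ell-2h_0)}{\sqrt{\ell E(0)}},$$
and then vanishing occurs by part 1. Finally, $\Lambda_*\le\Lambda^*$ because the two alternatives exclude each other. ∎

## 5. Proof of Theorem C

By Theorem B, the intervals $I(t)$ increase to $\mathbb R$. For a bounded function $w(t,x)$ define the numbers
$$\overline w=\sup_{R>0}\ \limsup_{t\to\infty}\ \sup_{|x|\le R}w(t,x),\qquad \underline w=-\overline{(-w)}.$$
Fix $i$, and write $v=u_i$ and $\rho=a_i-\sigma_iu_{3-i}$. Dropping the index, we have $0<v\le A$ and
$$\partial_tv=d(J*v-v)+v(\rho-bv)\qquad\text{for }x\in I(t).$$
The next statement is a form of [DWZ, Lemma 3.14]. We prove it directly, without steady states.

**Lemma 3.** $(\underline\rho)_+\le b\,\underline v\le b\,\overline v\le(\overline\rho)_+$.

*Proof. Lower bound.* We may assume $\underline\rho>0$. Let $0<\eta<\underline\rho$. For every sufficiently large $R$ there is $T$ such that, for $t\ge T$,
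$$[-R,R]\subset I(t),\qquad \rho-d(1-m_R)>\eta\ \text{ on }[-R,R].$$
Let $\theta$ solve $\theta'=\theta(\eta-b\theta)$ with $0<\theta(T)<\min_{[-R,R]}v(T,\cdot)$. We claim that $v>\theta\tau_R$ on $[-R,R]$ for all $t\ge T$.

At a first contact time we would have $v\ge\theta\tau_R$ on $\mathbb R$, with $0<v=\theta\tau_R\le\theta$ at the contact point. At that point $J*v\ge m_Rv$ by Lemma 2(a). Hence
$$\theta'\tau_R\ge\partial_tv\ge v\big(\rho-d(1-m_R)-bv\big)>v(\eta-b\theta)=\theta'\tau_R,$$
a contradiction.

Since $\theta\to\eta/b$, the claim gives $\liminf_{t\to\infty}\min_{|x|\le r}v\ge(1-r/R)\,\eta/b$ for $r<R$. Let $R\to\infty$ and then $\eta\uparrow\underline\rho$.

*Upper bound.* Suppose $b\overline v>(\overline\rho)_+$. Then the quadratic
$$P(s)=d(\overline v-s)+s(\overline\rho-bs)$$
is negative on $[\overline v,\infty)$. So there are $z\in(0,\overline v)$ and $\varepsilon>0$ with $P\le-2\varepsilon$ on $[z,\infty)$.

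For $|x|\le R$ and any $r>0$,
$$(J*v)(t,x)\le\sup_{|y|\le R+r}v(t,y)+A\int_{|y|>r}J,$$
and therefore $\overline{J*v}\le\overline v$. Thus for each $R$ and all large $t$, we have $\partial_tv\le P(v)+\varepsilon$ on $[-R,R]$. In this region $\partial_tv\le-\varepsilon$ wherever $v\ge z$. After a further time $A/\varepsilon$, it follows that $v\le z$ on $[-R,R]$ permanently. Since $R$ was arbitrary, $\overline v\le z$, a contradiction. ∎

To finish, substitute one equation of (3) into the other. This gives a contraction of $\mathbb R$ with constant $c_1c_2/(b_1b_2)<1$, so (3) has a unique solution $u^*$. Put
$$\Delta_i=\overline{|u_i-u_i^*|}=\max\{\overline{u_i}-u_i^*,\ u_i^*-\underline{u_i}\}.$$
Both $\underline\rho$ and $\overline\rho$ lie within $c_i\Delta_{3-i}$ of $a_i-\sigma_iu_{3-i}^*$. Since $s\mapsto s_+$ is $1$-Lipschitz, Lemma 3 and (3) give
$$b_1\Delta_1\le c_1\Delta_2,\qquad b_2\Delta_2\le c_2\Delta_1.$$
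As $c_1c_2<b_1b_2$, this forces $\Delta_1=\Delta_2=0$, which is the asserted locally uniform convergence. ∎
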